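\documentclass{amsart}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\mso}{{\sc mso}\xspace}
\newcommand{\msol}{{\sc mso}$+L$\xspace}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Avoid}{\operatorname{Avoid}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Extensions of $\omega$-Regular Languages without Neutral Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Borel languages $L$ of $\omega$-words for which monadic second-order logic extended with $L$ is hereditarily undecidable. This happens exactly when $(\omega,<,L)$ cannot be interpreted in a labelled binary tree. No neutral letter, or other closure property, is assumed. The classification holds for all languages under the determinacy of real games, and it fails for a non-Borel language under the axiom of choice.
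\end{abstract}

\maketitle

\section{Introduction}
Monadic second-order logic (\mso) is decidable over $(\omega,<)$, by B\"uchi~\cite{Buchi}, and over the infinite binary tree, by Rabin~\cite{Rabin}. The second theorem gives a way of extending the first: one places the positions of a word in a labelled tree, and lets the logic see the tree. Is there any other way? We show that for Borel predicates there is none.

\paragraph*{Which extensions are known to be undecidable?}
For $L\subseteq\Sigma^\omega$, the logic \msol has an extra predicate, which tests if the word coded by a tuple of sets belongs to $L$. Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche~\cite{BKSZ} set the goal of classifying the languages that make this logic undecidable. They prove undecidability when $L$ is not $\omega$-regular and has a \emph{neutral letter}, i.e.~a letter that can be freely inserted and erased. Their proof is a reduction from the undecidable logic {\sc mso+u}~\cite{BPT}. Related results concern particular families of predicates, such as cardinality relations~\cite{Bes}, ultimate periodicity~\cite{BDGPS}, and, over other structures, order types~\cite{CR} and index quantifiers~\cite{KNPS}.

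\paragraph*{What can a classification say?}
Two new phenomena appear when the neutral letter is dropped.

\begin{example}\label{ex:single}
If $L=\set w$, then \msol is the \mso theory of the word $w$. This theory may be decidable or not~\cite{ElgotRabin,Semenov}. When it is not, the only reason is that some information about $w$ is uncomputable: the sentences that hold for all singleton languages at once form a decidable set.
\end{example}

\begin{example}
Let $L$ consist of the words which have a palindrome on each interval $[2^n,2^{n+1})$. Unary predicates do not suffice to define $L$, since the number of quotients by words of a given length is unbounded. However, both $L$ and $<$ are definable in a tree which keeps mirror positions next to each other.
\end{example}

In view of the first example, we call $L$ \emph{tame} if it belongs to a class of languages such that the sentences true in $(\omega,<,L')$ for all $L'$ in the class form a decidable set. If $L$ is not tame, then \msol is \emph{hereditarily undecidable}, and in particular undecidable.

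In view of the second example, we say that $L$ is \emph{definable in a tree} if $\omega$ can be identified with a set of nodes in a binary tree, labelled by a finite alphabet, so that this set, the order $<$, and $L$ are \mso definable in the tree. A \emph{comb} is a labelled binary tree with exactly one infinite branch. The finite subtrees that hang from this branch are its \emph{teeth}. For definability in a comb, we identify $\omega$ with the leaves. Our main result is the following.

\begin{theorem}\label{thm:main}
For a Borel language $L\subseteq\Sigma^\omega$, the following are equivalent:
\begin{enumerate}
\item $L$ is tame;
\item $L$ is definable in a tree;
\item $L$ is definable in a comb.
\end{enumerate}
In particular, \msol is undecidable unless $L$ is definable in a comb.
\end{theorem}

The statement is in the spirit of Seese's conjecture~\cite{Seese,CourcelleOum}, which says that graphs with a decidable \mso theory come from trees. For graphs, the obstructions are large grids. For $\omega$-languages there are further obstructions, since a predicate that ignores finite changes can cause undecidability without defining any new relation on positions.

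The theorem implies the Borel case of the result from~\cite{BKSZ}, as part of the following corollary. A \emph{quotient} of $L$ is a language $\set{w:uw\in L}$ with $u\in\Sigma^*$. A language with only one quotient is \emph{prefix independent}.

\begin{corollary}\label{cor:quot}
Let $L$ be Borel and not $\omega$-regular. If $L$ has finitely many quotients, or has a neutral letter, then \msol is hereditarily undecidable.
\end{corollary}

\paragraph*{Can the theorem be strengthened?}
The result of~\cite{BKSZ} does not require $L$ to be Borel. For our classification, the need for this assumption depends on the axioms. Recall that $\mathsf{AD}_{\mathbb R}$ asserts the determinacy of all games of length $\omega$ whose moves are reals.

\begin{theorem}\label{thm:beyond}
(a) In $\mathsf{ZF+DC+AD}_{\mathbb R}$, Theorem~\ref{thm:main} holds for every language.

(b) In $\mathsf{ZFC}$, there is a language $L$ which is not definable in a comb, and for which \msol is decidable.
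\end{theorem}

Among tame languages, decidability remains a question of computability, as in Example~\ref{ex:single}, and we give no criterion for it. The obvious candidate, namely definability in a comb with a decidable theory, is wrong.

\begin{example}
For an infinite set $P$ of factorials, let $L_P$ consist of the sets that differ finitely from $P$. A sentence about $L_P$ translates to a sentence about $(\omega,<,P\setminus[0,n])$, for any $n$. For large $n$, the gaps in this set are multiples of a large factorial, so the answer does not depend on $P$. Hence all $L_P$ have the same theory, which is decidable by~\cite{ElgotRabin}. There are uncountably many such languages, but only countably many combs with a decidable theory.
\end{example}

Section~\ref{sec:graphs} gives three sufficient conditions for not being tame. Section~\ref{sec:finite} treats predicates on finite words, and Section~\ref{sec:patterns} extracts such predicates from $\omega$-languages. Section~\ref{sec:tail} deals with languages that ignore finite changes, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. The last two sections prove Corollary~\ref{cor:quot} and Theorem~\ref{thm:beyond}.

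\section{Encoding graphs}\label{sec:graphs}
We identify tuples of sets with words. Formulas may have sets of positions as parameters, and \emph{definable} means definable in \msol with parameters, unless another structure is indicated. \emph{Almost all} means all but finitely many. In this section, graphs are finite, nonempty and directed.

\begin{lemma}\label{lem:graphs}
Suppose that there are formulas $D(x)$ and $E(N,x,y)$, where $x,y$ range over words, with the following property. For every graph $H$ there are parameters, an infinite set $B$, and a map $x\mapsto(x_n)_{n\in B}$ from words satisfying $D$ to sequences of vertices, whose image contains all constant sequences, such that for infinite $N\subseteq B$,
\[
E(N,x,y)\quad\Leftrightarrow\quad (x_n,y_n)\text{ is an edge for almost all }n\in N.
\]
Then $L$ is not tame.
\end{lemma}
In all applications but one, the sequences are constant and $N$ plays no role.
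\begin{proof}
For a formula $\psi$ of first-order logic over graphs, without equality, define $N\Vdash\psi$ as follows; all sets below are infinite. For an atom, every subset of $N$ must have a subset all of whose subsets satisfy $E$. We put $N\Vdash\neg\psi$ if no subset of $N$ forces $\psi$. Conjunction, and universal quantification over $D$, are read literally. Let $\psi^*$ say that for some parameters $D$ is nonempty and some set forces the sentence $\psi$.

Whatever language interprets the extra predicate, this is a Boolean-valued model, so $\psi^*$ is false if $\psi$ is unsatisfiable. With the language $L$ and the parameters for $H$, induction shows that $N\Vdash\psi(x,y,\ldots)$ if and only if $H\models\psi(x_n,y_n,\ldots)$ for almost all $n\in N$. (The quantifier step uses the finitely many constant sequences.) So $\psi^*$ holds for $L$ if $\psi$ has a finite model. If $L$ were tame, testing whether $\psi^*$ holds for some language in the witnessing class would separate finitely satisfiable sentences from unsatisfiable ones. No algorithm does this~\cite{BGG}.
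\end{proof}

We say that a formula \emph{can express} a property of infinite sets $N\subseteq\omega$ if, for some parameters and some positions $b_0<b_1<\cdots$, it holds for $\set{b_n:n\in N}$ exactly when $N$ has the property.

\begin{lemma}\label{lem:colours}
Suppose that one formula can express ``$c$ is almost constant on $N$'', for every $m$ and every $c:\omega\to\set{1,\ldots,m}$ that takes each value infinitely often. Then $L$ is not tame.
\end{lemma}
\begin{proof}
Given a graph on $\set{1,\ldots,m}$, choose $c$ and a set $Z$ so that the pairs $(c(n),c(n+1))$ with $n\in Z$ list the edges, each one infinitely often. Represent a vertex by any infinite set on which $c$ almost always has that value. Then $(N,N')$ is an edge if and only if, for some infinite $Y\subseteq Z$, the function $c$ is almost constant on $N\cup Y$ and on $N'\cup(Y+1)$. Apply Lemma~\ref{lem:graphs}.
\end{proof}

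The next proof is a variant of the asymptotic mixes from~\cite{BPT}.

\begin{lemma}\label{lem:weights}
Suppose that one formula can express ``$k$ is bounded on $N$'', for every $k:\omega\to\omega$. Then $L$ is not tame.
\end{lemma}
\begin{proof}
Given $c$ as in Lemma~\ref{lem:colours}, split $\omega$ into consecutive groups. Group $n$ consists of $c(n)$ cells, each one having $n+1$ points, on which $k$ takes the values $0,\ldots,n$. For groups $n_1<n_1'<n_2<n_2'<\cdots$, consider the following condition, which is expressible because the groups alternate.
\begin{itemize}
\item[($*$)] For every choice of one point per cell in the groups $n_l$, there is a choice of one point per cell in the groups $n'_l$ with this property: for every sequence of chosen points $x_l$ in group $n_l$, there is a sequence of chosen points $y_l$ in group $n'_l$ such that $k(x_l)$ and $k(y_l)$ are bounded on the same sets of indices $l$.
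\end{itemize}
We claim that $c$ is almost constant on $N$ if and only if ($*$) holds for all such sequences in $N$. If $c(n_l)=c(n'_l)$ for almost all $l$, then ($*$) is satisfied by copying the values of $k$.

If $c$ is not almost constant, we can arrange that $c(n_l)=d>c(n'_l)$ for all $l$. Choose the points so that each vector in $\omega^d$ is their vector of values for infinitely many $l$. Suppose that $y^i$ answers the sequence which always uses cell $i$. For each $l$, two of the points $y^1_l,\ldots,y^d_l$ coincide. Colour each increasing vector with a pair $i<j$ such that $y^i_l=y^j_l$ for infinitely many $l$ with this vector. By Ramsey's theorem, there is a family of vectors of one colour $(i,j)$ in which coordinate $i$ is fixed and coordinate $j$ is unbounded. This gives a set of indices on which $k(y^i_l)=k(y^j_l)$ is both bounded and unbounded. So ($*$) fails, and Lemma~\ref{lem:colours} applies.
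\end{proof}

\section{Finite words}\label{sec:finite}
In this section we consider classes of structures $(V,<,F)$, where $V$ is a finite linear order and $F\subseteq\Gamma^V$, for a fixed alphabet $\Gamma$. Definability refers to \mso with the predicate $F$. Parameters may depend on the structure, but formulas may not.

A set $X\subseteq V$ determines a Boolean matrix. Its rows are indexed by words on $X$, its columns by words on $V\setminus X$, and an entry says if the combined word is in $F$. The \emph{rank} of $X$ is the number of distinct rows. The \emph{cost} of $X$ is the maximum of its rank and the number of its maximal intervals. The \emph{width} of the structure is the least $k$ for which there is a binary tree with leaves $V$ where every node, seen as a set of leaves, has cost at most $k$. This is an ordered variant of the hyper-rankwidth from~\cite{Category}.

\begin{lemma}\label{lem:bool}
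The cost of a Boolean combination of $X$ and $Y$ is bounded by a function of their costs.
\end{lemma}
\begin{proof}
Only the rank needs an argument. Let both ranks be at most $k$. The matrix of $X$ has at most $2^k$ distinct columns, which settles complements. Let $v_1,v_2,\ldots$ represent these columns. For a word $u$ on $X\cap Y$, record for each $j$ the row in the matrix of $Y$ given by $u$ and the restriction of $v_j$ to $Y\setminus X$. Two words with the same record, extended in the same way to $X$, agree on all columns $v_j$. Hence they have the same row for $X\cap Y$, and this set has rank at most $k^{2^k}$.
\end{proof}

As in~\cite{ZKL}, we use the fact that equality of rows is definable. The following observation turns words into points.

\begin{lemma}\label{lem:index}
If $\mathcal F\subseteq\Gamma^V$ has more than $|\Gamma|^m$ members, then an injection from some set of $m$ positions into $\mathcal F$ can be defined from $\mathcal F$ and parameters, by a formula independent of $m$.
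\end{lemma}
\begin{proof}
In the tree of prefixes of $\mathcal F$, some word $z$ passes through at least $m$ branching nodes. Map each corresponding position $x$ to the lexicographically least member of $\mathcal F$ whose first difference with $z$ is at $x$.
\end{proof}

\begin{lemma}\label{lem:match}
There is a formula $\mu(x,y)$ with the following property. If the rank of $X$ is sufficiently large in terms of $s$, then for some parameters $\mu$ defines a bijection between $s$-element subsets of $X$ and of $V\setminus X$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:index} three times. Applied to the least representatives of rows, it gives a large set $A\subseteq X$ indexing distinct rows. The columns have at least $\log_2|A|$ distinct restrictions to these rows. Applied to the least representatives of these restrictions, it gives a large set $B\subseteq V\setminus X$ indexing distinct words in $\set{0,1}^A$. Applied to these words, it gives an injection from a large subset of $A$ into $B$.
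\end{proof}

Call $A$ and $B$ \emph{matched} if, for some parameters, the restriction of $\mu$ to $A\times B$ is a bijection from $A$ to $B$. This property is definable. Matched sets have the same size, and they contain matched subsets of every smaller size.

A class \emph{defines grids} if one formula defines, in members of the class, injections $g:A\times B\to V$ with $|A|=|B|$ arbitrarily large. In this case one formula defines every graph with at most $|A|$ vertices. Indeed, put $Z=\set{g(a_i,b_i)}_i$, let $Z'$ contain $g(a_i,b_j)$ for the edges $(i,j)$, and connect $x$ to $x'$ if $g(x',y)\in Z$ and $g(x,y)\in Z'$ for some $y\in B$.

\begin{proposition}\label{prop:finite}
A class which does not define grids has bounded width.
\end{proposition}
\begin{proof}
We construct a definable graph of bounded degree which controls all ranks. A pair \emph{crosses} $X$ if exactly one of its elements is in $X$.

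\emph{Step 1: heavy pairs.}
Call a pair of intervals \emph{$s$-heavy} if they contain matched sets of size $s$. We claim that for some $s$, no structure has intervals $I_1<\cdots<I_s$ and $J_1<\cdots<J_s$ with all pairs $(I_i,J_j)$ being $s$-heavy.

Otherwise, take $s=m^2$. We can choose matched sets $A_{ij},B_{ij}$, for $i,j\le m$, with a different positive size for each $(i,j)$, so that the sets $A_{ij}$ lie in successive intervals in the lexicographic order of $(i,j)$, and the sets $B_{ij}$ in the lexicographic order of $(j,i)$. Group the former by $i$ and the latter by $j$. A fixed number of parameters describes all these sets and groups. Because of the sizes, $A_{ij}$ is the only set in group $i$ that is matched with a set in group $j$. Representing sets and groups by their first points, we get a grid. This proves the claim. We fix $s$ and simply say \emph{heavy}.

\emph{Step 2: two point parameters.}
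For $p,q\in V$, let $M^+_{p,q}$ consist of the coordinatewise minimal pairs $(x,y)$ such that $([p,x],[q,y])$ is heavy. Define $M^-_{p,q}$ in the same way, with the order reversed on the second coordinate. These relations are partial injections. We claim that the rank of $X$ is bounded if $X$ has boundedly many intervals and is crossed by boundedly many pairs from each $M^\pm_{p,q}$.

Suppose that the rank is large. By Lemma~\ref{lem:match} and Ramsey's theorem, $\mu$ gives a large monotone bijection between subsets of intervals $I\subseteq X$ and $J\subseteq V\setminus X$. Assume that it is decreasing; the other case uses $M^-$. Keeping every $s$-th pair, we get $a_1<\cdots<a_N$ in $I$ and $b_1>\cdots>b_N$ in $J$ such that $([a_i,a_{i'}],[b_{i'},b_i])$ is heavy for all $i<i'$. By Ramsey's theorem and Step~1, we can pass to a long subsequence where $([a_i,a_{i'}],[b_{j'},b_j])$ is not heavy for any $i<i'<j<j'$. Put $p=a_1$ and $q=b_N$. For $2<l<N$, the pair $([p,a_{l+1}],[q,b_l])$ is heavy and $([p,a_{l-1}],[q,b_l])$ is not. So $M^+_{p,q}$ contains a pair $(x,y)$ with $a_{l-1}<x\le a_{l+1}$ and $y\in J$. Thus many of its pairs cross $X$.

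\emph{Step 3: removing a point parameter.}
Let $(M_p)_{p\in V}$ be a definable family of partial injections. We define boundedly many partial injections, using the other parameters of the family and no new ones, such that if boundedly many of their pairs cross $X$, then the same is true for every $M_p$.

Let $G=\bigcup_pM_p$. Suppose that $G$ meets every $I_i\times J_j$, for long sequences of intervals $I_1<I_2<\cdots$ and $J_1<J_2<\cdots$. Let $(x_{ij},y_{ij},p_{ij})$ be the least triple with $(x_{ij},y_{ij})\in M_{p_{ij}}\cap(I_i\times J_j)$. By the canonical Ramsey theorem for products~\cite{Rado}, on a large subproduct each of the three functions is injective or depends on at most one of $i,j$. Injectivity would give a grid. Hence $x$ depends only on $i$, and $y$ only on $j$. Whichever index $p$ depends on, some $M_p$ fails to be a partial injection.

So such sequences have bounded length. By the Marcus--Tardos theorem~\cite{MT}, this implies that $G$ has $O(|S|)$ pairs inside every set $S$. Therefore its underlying simple graph has an orientation of bounded out-degree $d$.

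Such an orientation is definable, as in~\cite{Courcelle}. With boundedly many colours, we can give distinct colours to the ends of every directed path of length one or two. Label each vertex with its colour and the colours of its out-neighbours. The out-neighbours are then exactly the neighbours with those colours. We use the lexicographically least labelling for which this rule gives an orientation of out-degree at most $d$.

Let $f_i(x)$ be the $i$-th out-neighbour of $x$. For each fibre $f_i^{-1}(y)=\set{x_1<\cdots<x_r}$, put $N_i(x_l)=x_{l+1}$ and $N'_i(x_r)=y$. These are the required injections. Indeed, if $(x,f_i(x))$ crosses $X$, then so does an edge of the path $x_1,\ldots,x_r,y$ for $y=f_i(x)$, and each $y$ occurs in at most two pairs of $M_p$.

\emph{Step 4: the tree.}
Apply Step~3 to $M^\pm_{p,q}$, first for $p$ and then for $q$. The resulting injections and the successor form a definable graph of bounded degree, whose sets of edges can be coded by tuples of sets of vertices. By Step~2, a set crossed by boundedly many edges has bounded cost.

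We finish as in~\cite{Seese}. Suppose that the graph has a large grid minor. Mark one vertex $v_{ij}$ in each branch set. Take two sets of edges, one that connects exactly the branch sets of each row, and one that does the same for columns. They define the injection $(v_{i1},v_{1j})\mapsto v_{ij}$. Hence the grid minors have bounded size, and the treewidth is bounded~\cite{RS}. Take a binary tree decomposition, and attach each vertex as a leaf to a bag that contains it. An edge that crosses the set of leaves below a bag has an end in this bag. There are boundedly many such edges, and so this tree, made binary, witnesses bounded width.
\end{proof}

\section{Patterns for $\omega$-words}\label{sec:patterns}
A \emph{pattern} is a function from a nonempty finite set of positions to an alphabet. We also view it as a word padded with a blank letter. Its \emph{start} is its first position, and it \emph{occurs} in the words that extend it. A \emph{block sequence} is an infinite sequence of patterns, each one ending before the next one starts. It is coded by one word and the set of starts.

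A set $C$ of patterns is \emph{asymptotically definable} if ``almost all terms are in $C$'' is a definable property of block sequences. We write $C^{\ge t}$ for the patterns in $C$ with start at least $t$. For a finite interval $J$, the patterns of $C$ inside $J$ form a structure $C[J]$ as in Section~\ref{sec:finite}. The rank of a finite set $X$ in $C[0,n]$ is nondecreasing in $n$ and bounded. Its final value, and the resulting cost, are the rank and cost of $X$ \emph{for $C$}.

\begin{lemma}\label{lem:comb}
Let $L$ be tame, and let $C_1,\ldots,C_m$ be asymptotically definable. There are $t$ and $k$ such that:
\begin{itemize}
\item[(a)] every finite set is contained in a finite set of cost at most $k$ for all $C_i^{\ge t}$;
\item[(b)] the order $<$ and all $C_i^{\ge t}$ are definable in one comb.
\end{itemize}
\end{lemma}
\begin{proof}
Taking a union over disjoint alphabets, we may assume that there is one set $C$. Suppose that the width of $C[J_n]$ tends to infinity for some intervals $J_0<J_1<\cdots$. By Proposition~\ref{prop:finite}, one formula defines each graph in infinitely many of these structures, and the parameters from different intervals can be merged. For every formula $\varphi$, the property
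\[
C[J_n]\models\varphi(Z_1\cap J_n,Z_2\cap J_n,\ldots)\quad\text{for almost all }n\in N
\]
is definable. This follows by induction: conjunction and existential quantification commute with ``almost all'', and for negation one says that no infinite subset of $N$ has the property. Letting $D$ describe the sets which select one vertex from each copy of the graph, we contradict Lemma~\ref{lem:graphs}.

Hence, for some $t$, the structures $C[t,n]$ have bounded width. Replace $C$ with $C^{\ge t}$. After attaching $t$ more leaves, we see that all $C[0,n]$ have bounded width.

(a) Given $a_0$, choose $a_0<a_1<\cdots<a_q$ so that all subsets of $[0,a_j]$ reach their final rank in $C[0,a_{j+1}]$. Take a tree of bounded width for $C[0,a_q]$, and mark the leaves in $[0,a_0]$. At most $2a_0+1$ nodes $v$ are least common ancestors of sets of marked leaves. For each one, let $v'$ be its highest ancestor with the same marked leaves. The sets $v'\setminus v$ partition the unmarked leaves, and each one has boundedly many intervals. So, if $q$ is large enough, one of them contains some $[a_j,a_{j+1}]$. Its complement $Y$ has bounded cost by Lemma~\ref{lem:bool}. The set $Y\cap[0,a_{j+1}]$ lies between $[0,a_0]$ and $[0,a_j]$, and its final rank is at most the rank of $Y$ in $C[0,a_q]$.

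(b) By (a), there is a chain $X_0\subset X_1\subset\cdots$ of finite sets of bounded cost, with union $\omega$. The teeth will have the leaf sets $X_0$ and $X_{n+1}\setminus X_n$. To build a tooth, take an initial interval in which all subsets of $X_{n+1}$ have reached their final rank, and restrict its tree to these leaves. All nodes have bounded cost, by Lemma~\ref{lem:bool}.

The row of a word on a disjoint union is determined by the rows of its two parts. Number the rows for each node of a tooth and for each $X_n$, and write the tables that compute these numbers into the labels. Also record which rows for $X_n$ give a member of $C$ when completed with blanks. A formula can now guess and verify the numbers for a given pattern. The order is handled in the same way, since the set of patterns $\set{x\mapsto0,y\mapsto1}$ with $x<y$ gives bounded rank to all unions of boundedly many intervals.
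\end{proof}

We now extract a set of patterns from a language $A$. A set of patterns is \emph{forbidden} if, for each word of $A$, its members that occur in this word have bounded starts. It is \emph{allowed} if it includes no forbidden block sequence. Both properties are preserved by finite unions. The \emph{closure} $\overline A$ consists of the words in which no forbidden block sequence occurs. This operation is monotone and idempotent, and $A\subseteq\overline A$. If $A$ is definable, then so is $\overline A$. Finally, $\Avoid(C)$ is the set of words in which the occurring patterns from $C$ have bounded starts.

The next lemma is a form of Todorcevic's dichotomy for analytic gaps~\cite{Gaps}, see also~\cite{CMS}.

\begin{lemma}\label{lem:dich}
If $A$ is analytic, then one of the following holds.
\begin{itemize}
\item[(a)] There are countably many allowed sets such that, for each $w\in A$, one of them contains all patterns that occur in $w$.
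\item[(b)] There are patterns $p_s$, indexed by the nonempty finite sets $s\subseteq\omega$, with $p_s$ starting no earlier than $\max s$, such that: for each finite $s$, the patterns $p_{s\cup\set j}$ with $j$ above $s$ form a forbidden block sequence; and for each infinite $M$, one word of $A$ contains $p_s$ for all initial segments $s$ of $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a subset of $A$ \emph{covered} if (a) holds for its words. Suppose that $A$ is not covered, and write it as the image of a continuous function $g$ on $\omega^\omega$. Remove all basic open sets with a covered image. A nonempty closed set $Y$ remains, and $g(O\cap Y)$ is not covered for any basic open set $O$ that meets $Y$. In particular, the patterns that occur in words of $g(O\cap Y)$ include a forbidden block sequence. By continuity, each of its terms occurs in all words of $g(O')$, for some basic open set $O'\subsetneq O$ that meets $Y$. Iterating this gives the patterns $p_s$. Along an infinite set $M$, the open sets shrink to a point, whose image is the required word.
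\end{proof}

The two configurations in the next proof are suggested by the work of Avil\'es and Todorcevic on minimal dense gaps~\cite{AT}.

\begin{lemma}\label{lem:forbid}
Let $L$ be tame, and let $A$ be definable and analytic. There is a set $C$ such that a block sequence is forbidden if and only if almost all of its terms are in $C$. In particular, $C$ is asymptotically definable and $\overline A=\Avoid(C)$.
\end{lemma}
\begin{proof}
It is enough to find a forbidden set $C$ whose complement is allowed. Suppose that there is none. We will find sets $P_0,P_1,\ldots$, each one containing patterns with arbitrarily late starts, such that one of the following holds for block sequences with terms $p_n\in P_{k(n)}$:
\begin{itemize}
\item[(I)] they are forbidden if $k$ is constant, and not forbidden if $k$ tends to infinity;
\item[(II)] they are not forbidden if $k$ is constant, and forbidden if $k$ tends to infinity.
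\end{itemize}
This contradicts Lemma~\ref{lem:weights}. Indeed, such a block sequence exists for every $k$. In case (I), $k$ is bounded on $N$ exactly when the subsequence indexed by $N$ is forbidden. In case (II), it is bounded exactly when this subsequence is allowed.

Suppose that Lemma~\ref{lem:dich}(a) holds, with allowed sets $D_0\subseteq D_1\subseteq\cdots$. The complement of $D_k$ is not forbidden, so some word of $A$ contains patterns outside $D_k$ with arbitrarily late starts. Let $P_k$ consist of these patterns. Then (II) holds.

Suppose that Lemma~\ref{lem:dich}(b) holds. Consider the sequences $s_1<s_2<\cdots$ of nonempty finite sets such that one word of $A$ contains all of the patterns
\[
p_{s_1\cup\set{\min s_2}},\quad p_{s_3\cup\set{\min s_4}},\quad\ldots
\]
They form an analytic set. Milliken's theorem~\cite{Milliken,Todorcevic} says that for every analytic set of such sequences there are $t_0<t_1<\cdots$ such that the sequences whose terms are finite unions of the $t_i$ are either all inside the set, or all outside it. In these two cases, respectively, put
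\[
P_k=\set{p_{t_k\cup\set{\min t_l}}:l>k},\qquad
P_k=\set{p_{t_k\cup\cdots\cup t_{l-1}\cup\set{\min t_l}}:l>k}.
\]
Then (I), respectively (II), holds. For constant $k$, this follows from Lemma~\ref{lem:dich}(b). If $k$ tends to infinity, then every subsequence has a further subsequence whose indices satisfy $k_1<l_1<k_2<l_2<\cdots$, and the choice of the $t_i$ applies to it.
\end{proof}

\section{Tail-invariant languages}\label{sec:tail}
A language is \emph{tail-invariant} if it is closed under changing finitely many letters. In this section $L$ is tame.

Let $K_1,\ldots,K_m$ be closures of definable Borel languages. They are tail-invariant and Borel, and by Lemmas~\ref{lem:forbid} and~\ref{lem:comb} they are definable in one comb. A \emph{cut} is the set of leaves in an initial sequence of teeth. A \emph{piece} is a word on the difference of two cuts. Its \emph{type} is the \mso theory of the corresponding labelled part of the comb, for a sufficiently large quantifier rank. A \emph{factorisation} splits an $\omega$-word into a word on a cut, followed by consecutive pieces. By the composition method~\cite{Shelah}, the types form a finite semigroup, and membership in $K_i$ is determined by the first factor and the types of the pieces.

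By Ramsey's theorem, we can discard some cuts so that the same set $S$ of types is available between any two remaining cuts. For an idempotent $e\in S$, an \emph{$e$-factorisation} is one where all pieces have type $e$. Let $W_e$ be the set of words that have one. Again by Ramsey's theorem, every word belongs to some $W_e$. Each $W_e$ is contained in $K_i$ or disjoint from it, because a finite change turns the first factor into a fixed word on the first cut, followed by a piece of type $e$.

Idempotents are ordered by $g\le f$ if $gf=fg=g$. Call $f$ \emph{minimal for $K_i$} if it is minimal among the idempotents with $W_f\subseteq K_i$.

\begin{lemma}\label{lem:force}
Let $A$ be a tail-invariant Borel language with $\overline A=K_i$, and let $f$ be minimal for $K_i$. There is a block sequence $(p_n)$ of pieces of type $f$ such that $A$ contains every word that has an $f$-factorisation using infinitely many $p_n$.
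\end{lemma}
\begin{proof}
Consider the Polish space of infinite sequences of consecutive pieces of type $f$, beginning at the first cut. After fixing a word on the first cut, it maps continuously to $\omega$-words. By the Baire property, there are a finite sequence $\sigma$ and dense open sets $O_0\supseteq O_1\supseteq\cdots$ such that membership in $A$ is constant on the extensions of $\sigma$ in $\bigcap_nO_n$.

To define $p_n$, take a cut beyond $\sigma$ and $p_{n-1}$. Only finitely many finite sequences $\tau$ end at this cut. Treating them in turn, find a nonempty finite sequence $\pi$ such that all extensions of each $\tau\pi$ are in $O_n$. Let $p_n$ be the concatenation of $\pi$. If an $f$-factorisation uses infinitely many $p_n$, then after splitting them up and making a finite change, it extends $\sigma$ and belongs to all $O_n$. So either all the words in the statement are in $A$, or none are. It remains to find one that is.

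After passing to a subsequence, we can pad the $p_n$ with pieces of type $f$, obtaining a block sequence $(a_np_nb_n)$. It occurs in a word of $W_f\subseteq\overline A$, so it is not forbidden. Hence some $v\in A$ contains infinitely many of its terms. By Ramsey's theorem, $v$ has a $g$-factorisation, for some idempotent $g$, with pieces of the form $p_nb_n\cdots a_{n'}$. Then $g\le f$, and $W_g\subseteq K_i$ because $v\in K_i$. So $g=f$. The type $y$ of $b_n\cdots a_{n'}$ satisfies $y=fy=g=f$. Therefore $v$ has an $f$-factorisation that uses infinitely many $p_n$.
\end{proof}

\begin{corollary}\label{cor:baire}
Finitely many definable tail-invariant Borel languages with the same nonempty closure have a common word.
\end{corollary}
\begin{proof}
Use the same $f$ for all of them, and take an $f$-factorisation with infinitely many pieces from each of the block sequences.
\end{proof}

The next proof bounds the length of alternating chains, in the sense of Wagner~\cite{Wagner}.

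\begin{proposition}\label{prop:tail}
Let $A$ be definable, tail-invariant and Borel. Let $K_0$ be the set of all words, and put
\[
A_i=\begin{cases}K_{i-1}\cap A&\text{for odd }i,\\ K_{i-1}\setminus A&\text{for even }i,\end{cases}
\qquad K_i=\overline{A_i}.
\]
Then some $K_m$ is empty, and $A$ is a Boolean combination of $K_1,\ldots,K_m$.
\end{proposition}
\begin{proof}
By induction and Lemma~\ref{lem:forbid}, all these languages are definable, tail-invariant and Borel, and $K_0\supseteq K_1\supseteq\cdots$. If $K_m$ is empty, then $w\in A$ exactly when the largest $i$ with $w\in K_i$ is odd.

Suppose that no $K_m$ is empty, and let $c:\omega\to\set{1,\ldots,m}$ be as in Lemma~\ref{lem:colours}. Going down from $i=m$, choose idempotents $f_1\le\cdots\le f_m$ with $f_i$ minimal for $K_i$. Let $w$ be a word in which all pieces between consecutive cuts have type $f_m$. Choose a block sequence of pieces $a_np_nb_n$, where all three parts have type $f_{c(n)}$, and $p_n$ comes from Lemma~\ref{lem:force} applied to $A_{c(n)}$. For infinite $N$, let $w_N$ be $w$ overwritten with the pieces indexed by $N$, and let $\lambda(N)$ be the least value that $c$ takes infinitely often on $N$.

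Put $i=\lambda(N)$, and cut $w_N$ at both ends of each $p_n$ with $n\in N$ and $c(n)=i$. Since $f_i$ absorbs all $f_j$ with $j\ge i$, almost all resulting pieces have type $f_i$. So $w_N\in A_i$, and we have shown that
\[
w_N\in A\quad\Leftrightarrow\quad\lambda(N)\text{ is odd}.
\]
It follows that $\lambda(N)=\lambda(N')$ if and only if $w_{N\cup Y}\in A\Leftrightarrow w_{N'\cup Y}\in A$ for all $Y$. (If $\lambda(N)=i<\lambda(N')$, take $Y=c^{-1}(i+1)$.) Finally, $c$ is almost constant on $N$ exactly when $\lambda$ is constant on the infinite subsets of $N$. The formula that says this depends only on the definition of $A$, which contradicts Lemma~\ref{lem:colours}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
The implication (3)~$\Rightarrow$~(2) is trivial. For (2)~$\Rightarrow$~(1), fix the defining formulas, and consider all labelled trees in which they describe an order of type $\omega$. This is an \mso condition, so the class of languages defined in these trees has a decidable theory by Rabin's theorem.

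For (1)~$\Rightarrow$~(3), let $L$ be tame and Borel. We reduce to the tail-invariant case, by showing that suitable finite parts of a word carry a bounded amount of information.

\begin{lemma}\label{lem:family}
Let $T_u$ be Borel languages, indexed by patterns $u$, such that the relation $w\in T_u$ is definable. Then there are finitely many closures $\overline{T_u}$.
\end{lemma}
\begin{proof}
Suppose not. Equality of closures is definable. Applying Lemma~\ref{lem:index} to the least representatives inside a long interval, we get arbitrarily large finite sets $H$ of positions, and a definable map $x\mapsto u_x$ on $H$, which yields distinct closures. Let $C_x$ be the set from Lemma~\ref{lem:forbid} for $T_{u_x}$. It is asymptotically definable, uniformly in $x$.

For $x\ne y$, the symmetric difference of $C_x$ and $C_y$ has patterns with arbitrarily late starts. Hence there are subsets $S_1,\ldots,S_r$ of $H$ which separate its points, such that each one equals $\set{x:p\in C_x}$ for patterns $p$ with arbitrarily late starts. A \emph{name} of $x$ consists of $r$ successive patterns, one for each $S_j$, where those in $C_x$ are marked. No other point of $H$ agrees with this marking.

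Given a graph on $H$, form a block sequence out of pairs of names, listing each edge infinitely often. Then $(x,y)$ is an edge if and only if there is an infinite set of pairs in which almost all first names agree with $C_x$ and almost all second names agree with $C_y$. This is definable, contradicting Lemma~\ref{lem:graphs}.
\end{proof}

For a finite set $X\subseteq\omega$, consider the matrix of $L$ whose rows are indexed by words on $X$ and whose columns are indexed by words on $\omega\setminus X$. We write $w[u]$ for $w$ overwritten with $u$.

\begin{lemma}\label{lem:rows}
There is $k$ such that every finite set is contained in a finite set whose matrix has at most $k$ distinct rows.
\end{lemma}
\begin{proof}
Consider the finite structures $([0,n],<,\set{u:w[u]\in L})$, for all $n$ and $w$. Let $\Lambda$ consist of the pairs of disjoint nonempty sets that are matched in one of them. This is a definable set of patterns over a two-letter alphabet. By Lemma~\ref{lem:comb}(a), every finite set is contained in a finite set $X$ of bounded rank for $\Lambda^{\ge t}$, with $t$ fixed.

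Suppose that a subset of $X$ of size $s+t$ is matched with a set disjoint from $X$. Its matched subsets of sizes $1,\ldots,s$, chosen with their partners to avoid the first $t$ positions, give an identity submatrix for $\Lambda^{\ge t}$. So $s$ is bounded. By Lemma~\ref{lem:match}, the rank of $X$ in all the above structures is bounded by some $r$, independent of $X$. In other words, for every $w$, the columns that differ finitely from $w$ distinguish at most $r$ rows.

For words $u,v$ on the same finite set, let $T_{u,v}$ consist of the words that have a finite modification $w$ for which exactly one of $w[u],w[v]$ is in $L$. These languages are tail-invariant and Borel, and by Lemma~\ref{lem:family} they have finitely many closures altogether. If $X$ had too many distinct rows, then Ramsey's theorem would give $u_0,\ldots,u_r$ such that the languages $T_{u_i,u_j}$ with $i<j$ are nonempty and have the same closure. By Corollary~\ref{cor:baire}, they have a common word. Its finite modifications distinguish $r+1$ rows, which is impossible.
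\end{proof}

Choose nonempty sets $X_0\subset X_1\subset\cdots$ as in the lemma, so that $t_n=\max X_n$ is strictly increasing and $[0,t_n]\subseteq X_{n+1}$. This chain is coded by two parameters: the set of all $t_n$, and the union of $X_0$ and all $X_{n+1}\setminus[0,t_n]$. Number the rows for $X_n$ in the order of their least representatives. Let $\rho_w\in\set{1,\ldots,k}^\omega$ have, at each position $t_n$, the number of the row of $w$ on $X_n$, and the letter $1$ elsewhere. The function $w\mapsto\rho_w$ is definable and continuous.

Let $A$ be the set of finite modifications of the words $(w,\rho_w)$ with $w\in L$. It is definable, tail-invariant and Borel. Two words that agree outside $X_n$ and have the same row on $X_n$ agree on membership in $L$. Hence
\[
w\in L\quad\Leftrightarrow\quad(w,\rho_w)\in A.
\]
By Proposition~\ref{prop:tail} and Lemma~\ref{lem:forbid}, $A$ is a Boolean combination of languages $\Avoid(C_i)$ with $C_i$ asymptotically definable. Let $Q$ be the definable set of all restrictions of words $(w,\rho_w)$ to the sets $(X_{n+1}\setminus X_n)\cup\set{t_n}$. Apply Lemma~\ref{lem:comb}(b) to $Q$ and the $C_i$, and add the code of the chain to the labels.

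The resulting comb defines $A$, because $\Avoid(C_i)=\Avoid(C_i^{\ge t})$. It also defines $w\mapsto\rho_w$. Indeed, $\rho_w(t_{n+1})$ is determined by $\rho_w(t_n)$ and the letters on $X_{n+1}\setminus X_n$, so almost all steps can be checked using $Q^{\ge t}$. The finitely many remaining values depend on a fixed finite part of $w$, and can be written into the formula. Therefore the comb defines $L$, and Theorem~\ref{thm:main} is proved.\qed

\section{Languages with finitely many quotients}
\begin{proof}[Proof of Corollary~\ref{cor:quot}]
We assume that $L$ is tame, and show that it is $\omega$-regular. If $L$ has a neutral letter, then finite words with distinct quotients, padded with this letter, give distinct rows for every finite set that contains a long enough initial interval. By Lemma~\ref{lem:rows}, there are finitely many quotients in this case too.

We first show that the closure of a definable, Borel and prefix independent language $A$ is $\omega$-regular and prefix independent. Let $C$ be given by Lemma~\ref{lem:forbid}. Shifting a block sequence by one position does not affect whether it is forbidden. Hence, for patterns that start late enough, membership in $C$ is invariant under shifts. Let $R$ be the set of nonempty finite words which belong to $C$ when placed on a late interval. A forbidden block sequence that occurs in a word stays forbidden when its terms are extended to intervals. Thus $\overline A$ consists of the words in which factors from $R$ start at finitely many positions. It remains to show that $R$ is regular.

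Lemma~\ref{lem:comb}(a) gives sets $X_n\supseteq[0,n]$ of bounded cost for some $C^{\ge t}$. Pass to a subsequence in which the number of intervals is constant, and the length of each interval and each gap is constant or tends to infinity. The first interval tends to infinity and the last gap is infinite. So, after adding a fixed number of points, which keeps the rank bounded, $X_n$ has an arbitrarily long interval followed by an arbitrarily long gap. Words with distinct quotients of $R$, placed at the end of this interval, give distinct rows. Hence $R$ is regular.

By induction, all languages $K_i$ in Proposition~\ref{prop:tail} are then $\omega$-regular and prefix independent. So $A$ itself is $\omega$-regular.

Now consider the finite automaton whose states are the quotients of $L$. Let $A$ consist of the pairs $(w,\rho)$ such that, from some position on, $\rho$ is a run on $w$ and each suffix of $w$ belongs to the current state. This language is Borel and prefix independent. It is also definable. A state that recurs lies on a cycle, so it is reached by words of all lengths in some arithmetic progression. We can therefore test a suffix by shifting it a bounded distance and prepending such a word. Hence $A$ is $\omega$-regular, and so is $L$, since $w\in L$ exactly when $w$ together with its run is in $A$.
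\end{proof}

\section{Languages that are not Borel}
\begin{proof}[Proof of Theorem~\ref{thm:beyond}(a)]
The proof of Theorem~\ref{thm:main} needs only dependent choice. It uses the Borel assumption for the Baire property, for Milliken's theorem, and for Lemma~\ref{lem:dich}. Under determinacy, all sets have the Baire property. The conclusion of Milliken's theorem holds for every set whose Kastanas games are determined, see~\cite[Theorem~1.1]{Yung} and~\cite{CD}, and these are games with real moves.

For Lemma~\ref{lem:dich} we use a game modelled on~\cite{CMS}. Player~I builds a block sequence, one term in each of the rounds $0,1,\ldots$, and Player~II accepts or rejects each term. Player~I wins if infinitely many terms are accepted and they all occur in one word of $A$, or if finitely many are accepted and the sequence is forbidden.

If Player~I has a winning strategy, let $p_s$ be his move in round $\max s$, when the accepted rounds so far are the other elements of $s$. This gives case~(b) of the lemma.

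Suppose that Player~II has a winning strategy. For a position $\sigma$ consistent with it, let $D_\sigma$ consist of the patterns that are never the first one she accepts after $\sigma$. This set is allowed, since otherwise Player~I would win by playing a forbidden block sequence from it. If some $w\in A$ contained a pattern outside $D_\sigma$ for every $\sigma$, then Player~I could make her accept infinitely many patterns, all occurring in $w$. So case~(a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}(b)]
We add a generic predicate, following Chatzidakis and Pillay~\cite{CP}. View \mso over $(\omega,<)$ as first-order logic over a structure $\mathfrak S$ with two sorts: sets, and \emph{classes} of sets modulo finite differences. The language $L$ will be a predicate on classes. Consider a formula $\varphi(\xi_1,\ldots,\xi_n,\bar z)$ of $\mathfrak S$ which implies that the classes $\xi_i$ are distinct. Call two solutions \emph{disjoint} if they share no class. Let $k_\varphi$ be the number of states in a B\"uchi automaton computed from $\varphi$, which reads representatives.

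Suppose that, for some $\bar z$, there are $k_\varphi+1$ pairwise disjoint solutions. We claim that some solution avoids any given set of fewer than $2^{\aleph_0}$ classes. The argument is as in~\cite{KL}. Two of the accepting runs meet infinitely often. Cut them at meeting points so that, in each segment, both runs visit an accepting state and the two solutions differ on every coordinate. Choosing one of the two in each segment gives a solution. Choices that differ infinitely often give different classes on every coordinate, which proves the claim.

Let $T$ be the theory of $\mathfrak S$ together with the following axioms:
\begin{itemize}
\item no ultimately periodic class is in $L$;
\item for each $\varphi$ and $I\subseteq\set{1,\ldots,n}$: for all $\bar z$, if there are $k_\varphi+1$ pairwise disjoint solutions, then there is a solution with $\set{i:\xi_i\in L}=I$.
\end{itemize}
Some $L$ satisfies $T$. To see this, exclude the ultimately periodic classes, and then treat the $2^{\aleph_0}$ triples $(\varphi,I,\bar z)$ by transfinite recursion. By the claim, at each step there is a solution made of undecided classes.

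We show that $T$ is complete. Being computably axiomatised, it is then decidable. Take two $\aleph_1$-saturated models. Consider bijections between countable algebraically closed subsets which are elementary and preserve $L$; both algebraic closure and elementarity refer to the language of $\mathfrak S$. There is such a bijection, because the algebraic closure of the empty set consists of the ultimately periodic sets and their classes.

To extend a bijection from $A$ to a larger countable algebraically closed set $B$, we must realise the transported type of $B$ over $A$, together with the values of $L$ on $B\setminus A$. After existential quantification, a finite part of this requirement is a formula $\varphi(\bar\xi,\bar a)$, true of distinct classes outside $A$, together with a set $I$. None of these classes is algebraic over $A$, so by Neumann's lemma $\varphi$ has infinitely many pairwise disjoint solutions. The same holds in the other model, where the axioms provide the required solution. Saturation completes the extension. This is a back-and-forth system, so the two models are elementarily equivalent.

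Finally, a language definable in a comb is Borel: it is the preimage of an $\omega$-regular language under the continuous map that lists the types of the teeth. Suppose that $L$ were Borel. Since it is tail-invariant, either $L$ or its complement would be comeagre. A comeagre set contains all words that agree with some fixed word outside some fixed infinite set. These words form an infinite family of classes that is definable in $\mathfrak S$ with parameters. By the axioms, this family meets both $L$ and its complement, a contradiction.
\end{proof}

\end{document}
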